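# The complexity of the matching distance of multiparameter persistence modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the matching distance between two $d$-parameter persistence modules with $n$ generators and relations exactly, in expected time $O(n^{2+\omega+\varepsilon})$ for $d=2$ and $O(n^{4d-4+\varepsilon})$ for every fixed $d\ge3$. The best previous bound was $O(n^5\log^3 n)$, for $d=2$ only. Conversely, any exponent below $4d-4$, even for direct sums of rectangles, would give an exponential speed-up for satisfiability of arbitrary Boolean formulas. In this sense $4d-4$ is the optimal exponent for every $d\ge 3$. When $d$ is part of the input, the problem is NP-hard and W[1]-hard.

## 1. Introduction

Let $M,N$ be persistence modules over $\mathbb R^d$, with coefficients in a fixed field $\mathbb F$. They are given by presentations with $n$ generators and relations in total. Their *matching distance* [9] is
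$$d_{\rm match}(M,N)=\sup_L\ (\min_i m_i)\; d_B(M^L,N^L),$$
where $L:s\mapsto s\vec m+b$ ranges over lines with all $m_i>0$, and $d_B$ is the bottleneck distance. It is the standard computable substitute for the interleaving distance, which is NP-hard to compute [4].

### Previous results

For $d=2$, Kerber, Lesnick and Oudot [13] gave an exact $O(n^{8+\omega})$ algorithm. Bjerkevik and Kerber [5] improved this to expected time $O(n^5\log^3n)$. Bapat et al. [3] showed that it suffices to examine finitely many lines, determined by critical values and *switch points*. Brooks et al. [8] pruned the switch points in order to reduce the number of lines.

For fixed $d\ge3$, polynomial-time computability is conjectured in [13] and in [6, Conjecture 1.8(i), case $p=\infty$]. I know of no earlier exact algorithm for $d\geq 3$, and of no hardness result for any $d$.

### New results

Arithmetic on grades and in $\mathbb F$ has unit cost. We write $\omega$ for the larger of the matrix multiplication exponents of $\mathbb F$ and $\mathbb Q$.

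**Theorem 1.** *Fix $d\ge2$ and $\varepsilon>0$. A Las Vegas algorithm computes $d_{\rm match}(M,N)$ exactly in expected time*
$$O(n^{2+\omega+\varepsilon})\quad\text{if }d=2,\qquad\qquad O(n^{4d-4+\varepsilon})\quad\text{if }d\ge3.$$

No general position is assumed. For $d=2$, the bound $\omega<2.372$ of [2] gives $O(n^{4.372})$. OpenAI's recent bound $\omega\le9/4$ (see [11] for arbitrary fields) gives $O(n^{4.25+\varepsilon})$. For $d\ge3$ we use only $\omega\le5/2$.

Write $[m]=\{0,\dots,m-1\}$. A *selection formula* in variables $\alpha_j\in[m]$ is a binary AND/OR tree whose leaves are conditions "$\alpha_j\in S$", for arbitrary sets $S\subseteq[m]$.

**Theorem 2.** *Let $d,m\ge2$, and let $\Phi$ be a selection formula with $4d-4$ variables in $[m]$ and $s$ leaves. With $O(d(ms+d))$ arithmetic operations one can construct an integer $W$ and $d$-parameter modules $M,N$ such that*
$$d_{\rm match}(M,N)>W\iff\Phi\text{ is satisfiable}.$$
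*Both modules are direct sums of $O(ms+d)$ rectangle modules whose corners have integer coordinates of absolute value $O(m^4(s+d)^2)$.*

**Corollary 3.** *The following hold already for rectangle-decomposable modules.*

**(a)** *Suppose that, for some fixed $d\ge2$ and $0<\varepsilon\le1$, the matching distance can be computed in time $O(n^{k-\varepsilon})$, where $k=4d-4$. Then:*

- *satisfiability of Boolean formulas over $\{\wedge,\vee,\neg\}$ with $v$ variables and size $s$ can be decided in time $2^{(1-\varepsilon/k)v}s^{O(1)}$;*
- *$k$-Orthogonal Vectors, on sets of $m$ vectors of dimension $r$, can be solved in time $m^{k-\varepsilon}r^{O(1)}$;*
- *for large fixed $\ell$, cliques of size $k\ell$ in 3-uniform hypergraphs on $v$ vertices can be detected in time $O(v^{k\ell-1})$.*

**(b)** *If $d$ is part of the input, deciding $d_{\rm match}>W$ is NP-hard, and it is W[1]-hard with parameter $d$.*

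**(c)** *For fixed $d\geq 2$ and every $m\geq 2$ there is a set $C\subset\mathbb Z^d$ of $O(m)$ points with the following property. Any family of lines that yields the matching distance for all pairs of modules presented with grades in $C$ has at least $m^{4d-4}$ members.*

Part (a) does not rest on the Strong Exponential Time Hypothesis, whose refutation was announced in 2026 (see [21]). To my knowledge, none of the three speed-ups in (a) is known. Part (c) is unconditional. For $d=2$, it shows that a pruning of switch points that sees only the critical values must leave $\Omega(n^4)$ lines in the worst case.

### Method and credits

The space of lines has dimension $2d-2$. As in [5], the answer to "is the weighted bottleneck distance at most $\lambda$?" is constant on the cells of an arrangement of $O(n^2)$ hyperplanes. Polynomial time follows easily from this. The difficulty is to avoid spending linear time on each of the $O(n^{4d-4})$ cells.

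We subdivide the space of lines recursively. In each simplex we shrink the matching problem to a matrix indexed by the bars that can still change there. Lemma 5 shows that there are few such bars, and it is the main point of the upper bound.

The arrangement and its lift come from [5], building on [13, 14]. Testing for matchings with random matrices is due to Lovász [15]. Shrinking a matrix to the part that will change is familiar from offline dynamic algorithms such as [20]. The cubic count in Section 3 is akin to one of Morozov and Patel [19]. In the reduction, storing two indices in one real offset follows Bringmann, Künnemann and Nusser [7], and starting from general formulas follows [1].

## 2. Slices and grid paths

### Coordinates on the space of lines

Let $\theta=(a,c)$, where $a\in(0,1]^d$, $\max_i a_i=1$ and $c\in\mathbb R^d$. Put
$$t_i(\xi)=a_i\xi+c_i.$$
Let $M^\theta$ be the restriction of $M$ to the line $t\mapsto((t-c_i)/a_i)_i$. It is presented by the matrix of $M$, with each grade $p$ replaced by $\max_it_i(p_i)$. Taking $a_i=(\min_jm_j)/m_i$ absorbs the weight of the line, so
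$$d_{\rm match}=\sup_\theta f(\theta),\qquad f(\theta)=d_B(M^\theta,N^\theta).$$
By stability of barcodes, $f$ is continuous.

In Sections 2–4, $d$ is fixed, $D=2d-2$, and all grades lie in $[0,K]^d$ with $K>0$. If $M$ and $N$ have different dimensions at $(K,\dots,K)$, the distance is infinite. Otherwise $f\le K$, which we assume from now on.

Adding a constant to all $c_i$ does not change $f$. Neither does raising a coordinate $c_i<\max_jc_j-K$ to $\max_jc_j-K$. By continuity, it therefore suffices to take the supremum over the $d$ open $D$-dimensional boxes
$$\Theta_h=\{a_h=1,\ c_h=0,\ \ 0<a_i<1\text{ and }|c_i|<K\text{ for }i\ne h\}.$$

### The rank grid

For each $i$, sort the $n$ generators and relations by their $i$-th coordinate. Break ties so that generators precede relations. Replacing each grade by its vector of ranks gives presentations of modules $\hat M,\hat N$ on the grid $\{0,\dots,n\}^d$. Adjoin a greatest element $\top$, at which both modules vanish.

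A *finite event* of *type* $i$ is a pair $x=(i,l)$ with $1\le l\le n$. Its *time* is $t_x=t_i(\xi)$, where $\xi$ is the $l$-th smallest $i$-th coordinate. This is an affine function of $\theta$. There is one further event, $\infty$, with time $+\infty$.

A *step* is a covering pair $e=(u,u^+)$ of the grid. It belongs to the event $(i,l)$ if it raises coordinate $i$ from $l-1$ to $l$. The *final* step, which leads to $\top$, belongs to $\infty$. For steps $e=(u,u^+)$ and $e'=(v,v^+)$, write $e\prec e'$ if $u^+\le v$.

Let $r(u,v)$ be the rank of $\hat M_u\to\hat M_v$. Put
$$\mu(e,e')=r(u^+,v)-r(u,v)-r(u^+,v^+)+r(u,v^+)$$
if $e\prec e'$, and $\mu(e,e')=0$ otherwise. Along any maximal chain containing both steps, this is the number of bars born at $e$ and dying at $e'$. Everything we say about $M$ applies equally to $N$.

**Lemma 4.**

1. *A non-final step is an endpoint of at most one bar along any maximal chain through it. Whether it is a birth, a death or neither does not depend on the chain.*
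2. *If $e'\prec e''$ and $e$ is non-final, then $\mu(e,e')\mu(e,e'')=0$ and $\mu(e',e)\mu(e'',e)=0$.*
3. *Let $d=2$. Fix a non-final step $e$ and a finite event $y$, and order the steps of $y$ by their other coordinate. Those steps $e'$ with $\mu(e,e')=1$ are consecutive, and so are those with $\mu(e',e)=1$.*
4. *All ranks $r(u,v)$ can be computed in time $O(n^{D+\omega+\varepsilon})$.*

*Proof.* (1) A non-final step adds at most one generator or relation. So the kernel and cokernel of its map have total dimension at most one.

(2) Otherwise the three steps lie on a common maximal chain, contradicting (1).

(3) Let $e=(u,u^+)$. For $v\ge u^+$, the number $g(v)=r(u^+,v)-r(u,v)$ is the dimension of
$$\operatorname{im}(\hat M_{u^+}\to\hat M_v)\,/\operatorname{im}(\hat M_u\to\hat M_v).$$
It lies in $\{0,1\}$ and is non-increasing in $v$. For $e'=(v,v^+)$, the equation $\mu(e,e')=1$ says that $u^+\le v$, $g(v)=1$ and $g(v^+)=0$. These monotone conditions cut out an interval of steps.

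For the second claim, let $e=(v,v^+)$. Argue in the same way with
$$r(u,v)-r(u,v^+)=\dim\big(\operatorname{im}(\hat M_u\to\hat M_v)\cap\ker(\hat M_v\to\hat M_{v^+})\big),$$
which lies in $\{0,1\}$ and is non-decreasing in $u\le v$.

(4) Fix $u_2,\dots,u_d$ and $v_1,\dots,v_{d-1}$. All pairs $u\le v$ with these coordinates lie on one chain. Its barcode can be computed in matrix multiplication time [18], and the ranks can then be read off in time $O(n^2)$. There are $O(n^D)$ such chains. ∎

### Walls

Fix a threshold $\lambda\ge0$ and a box $\Theta=\Theta_h$. A *wall* is a triple $(x,y,\nu)$, with $x,y$ finite events and $\nu\in\{0,1,2\}$, such that $t_x-t_y-\nu\lambda$ is non-constant on $\Theta$. We identify it with the hyperplane on which this function vanishes, but we count walls with multiplicity. There are $O(n^2)$ walls. A point is *generic* if it lies on no wall.

At a generic $\theta$, events of different types have different times. Sort the events by time, breaking ties within a type by index. This gives a maximal chain of the grid. Record each bar of $\hat M$ along the chain as a pair $(x,y)$ of events, and call it a *bar at $\theta$*. Comparing presentations shows that the barcode of $M^\theta$ consists of the non-empty intervals $[t_x,t_y)$.

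Let $e=(u,u^+)$ be a step of an event $x$ of type $i$. The chain of a generic $\theta$ contains $e$ exactly when $\theta$ lies in the open convex set
$$\mathcal R(e)=\{\theta\in\Theta:\ t_{(j,u_j)}<t_x<t_{(j,u_j+1)}\text{ for all }j\ne i\}.$$
Here $t_{(j,0)}=-\infty$ and $t_{(j,n+1)}=+\infty$. For the final step, $\mathcal R(e)=\Theta$.

A pair of events $(x,y)$ is *long* at $\theta$ if $t_y-t_x>2\lambda$. Two pairs are *close* if their corresponding times differ by at most $\lambda$, where $\infty-\infty=0$. A long bar is never close to an empty one. So $f(\theta)\le\lambda$ exactly when some matching of close bars covers all long bars of both modules.

The Mendelsohn–Dulmage theorem [17] says that if one matching in a bipartite graph covers a set of left vertices and another covers a set of right vertices, then a single matching covers both. It thus suffices to test the following condition at all generic $\theta$, and then again with $M$ and $N$ exchanged:

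> $(*)$ The long bars of $M$ at $\theta$ can be matched injectively to close bars of $N$ at $\theta$.

## 3. Few bars change inside a simplex

Let $\Delta\subseteq\Theta$ be an open $D$-simplex that meets at most $k$ walls. Let $\deg x$ be the number of walls meeting $\Delta$ that involve the event $x$. Call $x$ *active* if $\deg x>0$. There are at most $2k$ active events, and $\infty$ is inactive.

If $x$ is inactive, then its step is constant on $\Delta$, and so are all comparisons of $t_x$ with any $t_y\pm\nu\lambda$. In general, each coordinate of the step of $x$ ranges over at most $1+\deg x$ consecutive values.

A pair of events is a *possible* bar if it is a bar at some generic point of $\Delta$. A possible bar is *frozen* if both endpoints are inactive, and *live* otherwise. A frozen bar is a bar at every generic point of $\Delta$. Let $b(\Delta)$ be the number of live bars of $M$ and $N$.

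For $d=2$ we need one more construction. Let $e$ be a step of a finite event $x$. Let $y$ be another finite event, and let $j$ be the type that $y$ does not have. By Lemma 4(1) and (3), the steps of $y$ that form a bar with $e$ have $j$-th coordinates in an interval $[l,l']$. If this interval is non-empty, put
$$Q(e,y)=\{\theta\in\mathcal R(e):\ t_{(j,l)}<t_y<t_{(j,l'+1)}\}.$$
This is an open convex polygon with $O(1)$ sides. A generic $\theta$ lies in it exactly when its chain contains $e$ and $x,y$ are the endpoints of a bar. So for fixed $e$, the polygons $Q(e,y)$ are disjoint.

Call the vertices of these polygons *marks*, counted with multiplicity and for both modules. There are $O(n^3)$ marks. They can be listed in time $O(n^4)$ from the table of ranks.

**Lemma 5.** *Let $k\geq 1$.*

1. *The live bars of $M$ have at most $4k$ distinct finite endpoints. Hence $b(\Delta)=O(k^2)$.*
2. *If $d=3$, then $b(\Delta)=O(k^{8/5}\log^2(2k))$.*
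3. *If $d=2$ and $\Delta$ contains $p$ marks, then $b(\Delta)=O(k+p)$.*

*Proof.* It suffices to count bars of $M$. Fix a generic $\theta_0\in\Delta$. At most $2k$ live bars end at $\infty$, and we ignore these in (2) and (3).

(1) Let $z$ be an inactive finite endpoint of a live bar that occurs at $\theta$. The step of $z$ is the same at $\theta$ and $\theta_0$. By Lemma 4(1), $z$ is an endpoint of a bar at $\theta_0$. That bar is not frozen, since otherwise $z$ would be an endpoint of two bars at $\theta$. So its other endpoint is active. Each active event is an endpoint of at most one bar at $\theta_0$, so there are at most $2k$ such $z$.

(2) For $w$ a power of two, let $E_w$ be the set of finite endpoints $x$ of live bars with $w\le1+\deg x<2w$. By (1), the numbers $1+\deg x$ sum to at most $6k$. Hence $|E_w|\le6k/w$.

For each live bar, choose a generic point of $\Delta$ at which it occurs. There, the step of an endpoint $x$ is the step of $x$ at $\theta_0$ translated by some $\delta\in\mathbb Z^3$. Colour this endpoint by $(i,\delta)$, where $i$ is its type. If $x\in E_w$, then $\delta_i=0$ and $\|\delta\|_\infty<2w$. So only $O(w^2)$ colours occur on $E_w$.

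Equal events of the same colour have equal steps. Distinct events of the same colour have $\prec$-comparable steps, because their steps at $\theta_0$ are comparable. By Lemma 4(2), two distinct bars with the same ordered pair of colours therefore share neither their birth nor their death.

The number of live bars in $E_w\times E_{w'}$ is consequently
$$O\!\left(w^2w'^2\,\frac{k}{\max(w,w')}\right)=O\big(k(ww')^{3/2}\big).$$
It is also $O(k^2/(ww'))$. Use the first bound when $ww'\le k^{2/5}$ and the second otherwise. Each then gives $O(k^{8/5})$. Now sum over $w$ and $w'$.

(3) At most $2k$ live bars occur at $\theta_0$. Consider any other live bar, with endpoints $x,y$ in either order. Suppose it occurs at $\theta\in\Delta$, where $x$ has step $e$ and $y$ has step $e'$. Then $\theta_0\notin\mathcal R(e)\cap\mathcal R(e')$.

Let $z\in\Delta$ be the first point of the segment from $\theta$ to $\theta_0$ that lies outside this intersection. By symmetry, assume that $z$ lies on a wall $\ell$ bounding $\mathcal R(e)$. We have
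$$\mathcal R(e)\cap\mathcal R(e')\subseteq Q(e,y)\subseteq\mathcal R(e).$$
So $F=\ell\cap\overline{Q(e,y)}$ is a vertex or an edge of $Q(e,y)$, and it contains $z$.

If $F$ has an endpoint in $\Delta$, charge the bar to that mark. Each mark is charged at most once, since its polygon determines the bar.

Otherwise $F$ contains the whole chord $\ell\cap\Delta$, and we charge the bar to $(e,\ell)$. For fixed $e$, the polygons $Q(e,y)$ are disjoint and lie on the same side of $\ell$. At most one of them can have this chord on its boundary, so $(e,\ell)$ is charged at most once. Each wall occurs in the definition of $O(1)$ regions $\mathcal R(e)$, so there are $O(k)$ such pairs. ∎

## 4. Proof of Theorem 1

Let $\eta>0$ be a sufficiently small constant.

### 4.1 Shrinking the matching problem

Let $q$ be a prime, chosen later. For every two pairs of events $\beta,\gamma$, draw an independent uniform element $X_{\beta\gamma}\in\mathbb F_q$. There are $O(n^4)$ of these. Put $Z(\theta)_{\beta\gamma}=X_{\beta\gamma}$ if $\beta$ and $\gamma$ are close at $\theta$, and $Z(\theta)_{\beta\gamma}=0$ otherwise.

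A row is *present* at a generic $\theta$ if it is a long bar of $M$. A column is *present* if it is a bar of $N$. We say that $\theta$ *passes* if the present submatrix of $Z(\theta)$ has linearly independent rows.

If $\theta$ passes, a nonzero term of a nonzero maximal minor gives the matching in $(*)$. Conversely, if $(*)$ holds, some maximal minor is a nonzero polynomial of degree at most $n$ in $X$. By the Schwartz–Zippel lemma, $\theta$ then passes with probability at least $1-n/q$.

Consider a matrix $\Sigma$ with rows indexed by a set $B_M$ of pairs of events and columns indexed by a set $B_N$ of pairs of events. It may also have *auxiliary* rows and columns. Form $\Sigma(\theta)$ by adding $Z(\theta)$ to the block $B_M\times B_N$ and deleting the non-auxiliary rows and columns that are not present.

Call $\Sigma$ a *summary* for $\Delta$ if:

- $B_M$ and $B_N$ contain the live bars of $M$ and $N$, respectively; and
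- for every generic $\theta\in\Delta$, the rows of $\Sigma(\theta)$ are independent exactly when $\theta$ passes.

The zero matrix indexed by all possible bars is a summary. A summary for $\Delta$ is also a summary for every simplex inside $\Delta$.

**Lemma 6.** *Suppose we are given a summary for $\Delta$ with at most $m$ rows and columns, and we know which of its indices are live and which are frozen. In time $O(m^{\omega+\eta})$ we can compute a summary indexed by exactly the live bars, with $O(b(\Delta)+1)$ rows and columns in total.*

*Proof.* Delete the indices that are not possible bars, and the frozen rows that are not long. The remaining frozen rows and columns are present throughout $\Delta$, and their entries in $Z(\theta)$ are constant on $\Delta$. Add these constants to $\Sigma$, and declare those rows and columns auxiliary. This does not change $\Sigma(\theta)$.

Consider adding a multiple of an auxiliary row to another row, or of an auxiliary column to another column. These operations commute with forming $\Sigma(\theta)$, because auxiliary rows and columns are never deleted and receive no entries of $Z(\theta)$. They also preserve rank.

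Choose a maximal nonsingular submatrix of the auxiliary-by-auxiliary block. Use these operations to clear the rest of its rows and columns, and then delete those rows and columns. This Schur complement is again a summary, and its auxiliary-by-auxiliary block is zero.

If the auxiliary rows are now dependent, then no point of $\Delta$ passes, and we replace them by one zero row. Otherwise there are at most $b(\Delta)$ of them, since they are supported on the live columns. Finally, replace the auxiliary columns by a basis of their span. This basis has at most $b(\Delta)$ elements.

All of this can be done in matrix multiplication time [12]. ∎

### 4.2 A hierarchy of simplices

We use the following form of the cutting lemma [10]. Fix $\rho\ge2$. Given a $D$-simplex and a multiset of $k$ hyperplanes, one can subdivide the simplex into $O((\rho\log\rho)^D)$ simplices whose interiors each meet at most $k/\rho$ of the hyperplanes. The constant in this count depends only on $D$. The subdivision triangulates the arrangement of a random sample and takes expected time $O(k+1)$.

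Choose $\rho$ large in terms of $D$ and $\eta$. Let $k_0$, of order $n^2$, bound the number of walls, and put $k_j=k_0\rho^{-j}$. Triangulate $\Theta$ and apply the cutting lemma recursively, so that each open simplex of level $j$ meets at most $k_j$ walls. Stop at the first level with $k_j<1$. The simplices of that level, the *leaves*, meet no wall.

For $d=2$ we also control the marks. Let $p_0$, of order $n^3$, bound their number, and put $p_j=p_0\rho^{-2j}$. We ensure that each open triangle of level $j$ contains at most $p_j$ marks.

To do so, first apply the cutting lemma to a triangle of level $j$. In each piece, sort the marks from left to right, and cut vertically through every $(\lfloor p_{j+1}\rfloor+1)$-th mark. Then triangulate. There are at most $p_j/p_{j+1}=\rho^2$ cuts in total, so the number of children is still $O((\rho\log\rho)^2)$. Note that
$$p_j=O(k_j^2/n),\qquad\text{so}\qquad p_j=O(k_j)\ \text{ whenever }k_j\le n.\tag{1}$$

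In every dimension, each simplex has at most $\rho^{D+\eta}$ children. The number of simplices of level $j$ is therefore
$$O\big(n^{2\eta}(n^2/k_j)^D\big).\tag{2}$$
The hierarchy is built in expected time $n^{2D+O(\eta)}$.

### 4.3 Deciding whether $d_{\rm match}\le\lambda$

Let $j_0$ be the first level with $k_{j_0}\le n$, so that $k_{j_0}$ has order $n$. We apply Lemma 6 to every simplex $\Delta$ of level $j\ge j_0$. At level $j_0$ we start from the zero matrix indexed by all possible bars, of which there are at most $n+b(\Delta)$. At later levels we start from the summary of the parent.

**Classifying the bars.** At level $j_0$, let $E$ be the set of all events. At later levels, let $E$ be the set of endpoints of the live bars of the parent. In both cases $|E|=O(k_j)$, in the second by Lemma 5(1).

For each $x\in E$, locate $t_x$ among the events of every other type by binary search at the vertices of $\Delta$. This gives a list of at most $(1+\deg x)^{d-1}$ steps that includes every step taken by $x$ in $\Delta$. Since $\sum_{x\in E}(1+\deg x)=O(k_j)$, the lists contain $O(k_j^{d-1})$ steps in total.

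A pair of listed steps $e,e'$ gives a possible bar exactly when
$$\mu(e,e')=1\quad\text{and}\quad\Delta\cap\mathcal R(e)\cap\mathcal R(e')\ne\emptyset.$$
This is a table lookup and a system of $O(1)$ linear inequalities. Classification therefore takes time $O(k_j^D\log n)$.

**Total cost.** By Lemma 5 and (1), the matrix given to Lemma 6 has the following number of rows and columns.

| | $d=2$ | $d=3$ | $d\ge4$ |
|---|---|---|---|
| $D$ | $2$ | $4$ | at least $6$ |
| size | $O(k_j)$ | $O(k_j^{8/5}\log^2n)$ | $O(k_j^2)$ |

Put $\tau=\max(D,\omega)$. Since $\omega\le5/2$, each simplex costs $k_j^\tau n^{O(\eta)}$ in all three cases. By (2), and since $k_j\le n$, the total is
$$\sum_{j\ge j_0}n^{2D+O(\eta)}\,k_j^{\tau-D}\le n^{D+\tau+O(\eta)}.\tag{3}$$
This also covers computing the rank table, the marks and $X$.

**Correctness.** A leaf has no live bars, so its summary tells us whether its points pass. Condition $(*)$ is constant on each leaf. The set $\{f>\lambda\}$ is open, so if it meets $\Theta$, it meets a leaf.

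Choose $q$ polynomial in $n$ and at least $2n$ times the number of leaves. If all leaves pass, then $(*)$ holds on all of them. Otherwise, take one failing leaf and test $(*)$ at its centroid by bipartite matching, in time $O(n^3)$. If $(*)$ fails there, then $d_{\rm match}>\lambda$. If it holds, redraw $X$ and repeat.

By the union bound, a repetition has probability at most $1/2$. Doing this for all $d$ boxes and both orders of $M,N$ gives a Las Vegas decision algorithm with expected time (3).

### 4.4 Finding the exact value

For each box, consider the following $O(n^2)$ hyperplanes in $(\theta,\lambda)$-space:

- those defined by an equation $t_x-t_y=\nu\lambda$;
- those supporting the facets of $\Theta\times(0,K)$.

Call $\lambda$ the *height*. On each open cell inside $\Theta\times(0,K)$, the bars and the relations "long" and "close" are constant. Hence so is the truth of $f(\theta)>\lambda$. If $d_{\rm match}>0$, it is therefore the supremum of the height on some bounded cell, which is the height of a vertex.

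We search these heights as in randomized slope selection [16]. Consider each set of $D-1$ hyperplanes whose intersection is a 2-flat of non-constant height. The other hyperplanes cut this flat in $O(n^2)$ lines. Take as *candidates*, with multiplicity, the heights of the horizontal lines and of the crossings of pairs of non-horizontal lines.

Every vertex height is a candidate. Indeed, among $D+1$ independent hyperplanes through the vertex, some $D$ have normals with independent $\theta$-parts. Any $D-1$ of these define a flat of non-constant height. The remaining two hyperplanes cut it in distinct lines through the vertex.

On one flat, the crossings with height in an open interval $(\lambda_-,\lambda_+)$ are the inversions between the order of the lines just above $\lambda_-$ and their order just below $\lambda_+$. Merge sort counts them, and samples one uniformly, in time $O(n^2\log n)$. There are $O(n^{2D-2})$ flats. So in time $O(n^{2D}\log n)$ we can draw a uniform candidate in $(\lambda_-,\lambda_+)$, or find that there is none.

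First test whether $d_{\rm match}=0$. If not, maintain $\lambda_-<d_{\rm match}\le\lambda_+$, starting from $0$ and $K$. Draw a candidate strictly between them, run the decision algorithm, and update the interval. Each round halves the number of remaining candidates with probability bounded below by a constant, or at least reduces it by a constant factor. After $O(\log n)$ expected rounds none remains, and then $d_{\rm match}=\lambda_+$.

Finally, $D+\tau$ equals $2+\omega$ for $d=2$ and $4d-4$ for $d\ge3$. This proves Theorem 1. ∎

*Bit complexity.* Suppose that $\mathbb F$ is finite and the grades are $B$-bit integers. Each level of the hierarchy multiplies the bit length of the vertices by a constant depending only on $d$. The depth is $O(\log n/\log\rho)$, so all numbers have $Bn^{O(1/\log\rho)}$ bits. Theorem 1 thus holds for bit complexity too, up to a factor $B^{O(1)}$.

## 5. Proof of Theorem 2

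A line will encode an assignment through $d-1$ offsets near the births of the rectangles and $d-1$ offsets near their deaths. Each offset stores two variables. A cheap matching will come from a route through a network, and all routes will be blocked only if the formula is true.

Group the variables into pairs $(\alpha_{\sigma,i},\alpha'_{\sigma,i})$, for $\sigma\in\{0,1\}$ and $2\le i\le d$. Put
$$\zeta_{\sigma,i}=m\alpha_{\sigma,i}+\alpha'_{\sigma,i}\in[m^2].$$
Each leaf of $\Phi$ then has the form
$$\zeta_{\sigma,i}\in U+V,\qquad U\subseteq\{0,m,\dots,(m-1)m\},\quad V\subseteq[m].$$
Let $R=10m^2$, and let $\mathbf 1=(1,\dots,1)$.

### 5.1 The construction

For $\xi\in\mathbb Z$, define two vectors in $\mathbb Z^d$ whose $i$-th coordinate is $\xi$. In $\langle\xi\rangle^0_i$ all other coordinates are $\xi-3R$. In $\langle\xi\rangle^1_i$ all other coordinates are $\xi+3R$.

A *port* is a pair $P=(p^0,p^1)\in\mathbb Z^d\times\mathbb Z^d$. The *plain port at* $(\xi,\xi')$ is $(\langle\xi\rangle_1^0,\langle\xi'\rangle_1^1)$. To *translate* a port by $(\xi,\xi')$, add $(\xi\mathbf 1,\xi'\mathbf 1)$. A *link* $P\to P'$ is a pair of ports with $P\le P'$ coordinatewise.

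A *network of size $g$* is a set of links together with an *entry*, the plain port at $(0,0)$, and an *exit*, the plain port at $(g,g)$.

There are two kinds of basic network, both of size $20R$. In them, a *$\sigma$-link from $p$ to $p'$* is the link whose $\sigma$-component goes from $p$ to $p'$ and whose other component goes from $\langle0\rangle_1^{1-\sigma}$ to $\langle20R\rangle_1^{1-\sigma}$.

**The test for $\zeta_{\sigma,i}\in U+V$.** Take a $\sigma$-link from $\langle\xi\rangle^\sigma_1$ to $\langle\xi'\rangle^\sigma_1$ for each component $[\xi,\xi']$ of
$$[0,20R]\setminus\bigcup_{u\in U}(10R+10u-2,\ 10R+10u+2).$$
Take a $\sigma$-link from $\langle\xi\rangle^\sigma_i$ to $\langle\xi'\rangle^\sigma_i$ for each component $[\xi,\xi']$ of
$$[5R,15R]\setminus\bigcup_{v\in V}(10R-10v-2,\ 10R-10v+2).$$
Call the removed intervals the *$U$-gaps* and the *$V$-gaps*.

**The guard $(\sigma,i)$, for $\sigma\in\{0,1\}$ and $1\le i\le d$.** Take two $\sigma$-links, one from $\langle0\rangle^\sigma_1$ to $p$ and one from $p'$ to $\langle20R\rangle^\sigma_1$. With $\mathbf e_i$ the $i$-th unit vector,
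$$(p,p')=\begin{cases}(10R\mathbf 1,\ 10R\mathbf 1+R\mathbf e_i)&\text{if }\sigma=0,\\(10R\mathbf 1-R\mathbf e_i,\ 10R\mathbf 1)&\text{if }\sigma=1.\end{cases}$$

Networks $\Gamma_1,\Gamma_2$ of sizes $g_1,g_2$ are combined as follows.

- **OR** has size $g_1+g_2$. It consists of $\Gamma_1$ and the translate of $\Gamma_2$ by $(g_1,g_1)$.
- **AND** has size $g_1+g_2+1$. Translate $\Gamma_1$ by $(0,g_2+1)$ and $\Gamma_2$ by $(g_1+1,0)$. Add links from the new entry to both old entries, and from both old exits to the new exit.

Build the network for the conjunction of $\Phi$ with all $2d$ guards. It has $O(ms+d)$ links and size $g=O(m^2(s+d))$. Put
$$W=g+3R,\qquad T=400W^2.$$
All port coordinates lie in $[-W,W]$.

Let $I(P)$ be the rectangle module on $\prod_i[p^0_i,\ T+p^1_i)$. Write $P+W$ for $P$ with $W$ added to every coordinate. Define
$$M=I(\text{entry})\oplus\bigoplus_{P\to P'}I(P'),\qquad N=I(\text{exit}+W)\oplus\bigoplus_{P\to P'}I(P+W).$$
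These modules satisfy the size bounds of Theorem 2. Computing network sizes bottom-up and translations top-down gives the stated construction time.

On the line $\theta$, the module $I(P)$ restricts to the bar with endpoints
$$\pi(P)=\Big(\max_it_i(p_i^0),\ \min_it_i(T+p^1_i)\Big).$$
The bar is empty if the second number is at most the first. The map $\pi$ is monotone and 1-Lipschitz in the maximum norm. We number its two coordinates $0$ and $1$.

### 5.2 If $f(\theta)>W$, then $\theta$ encodes a satisfying assignment

A *route* through a network at $\theta$ is a sequence of links $P_1\to P_1',\dots,P_r\to P_r'$ such that
$$\pi(P_{j+1})\le\pi(P'_j)\qquad(0\le j\le r),$$
where $P_0'$ is the entry and $P_{r+1}$ is the exit. Subnetworks are taken in their final, translated positions. An OR network has a route if both parts do. An AND network has a route if either part does.

**Step 1: a route through the whole network implies $f(\theta)\le W$.** A shortest route repeats no link. Match $I(P_j')$ with $I(P_{j+1}+W)$ along it. For every link $P\to P'$ off the route, match $I(P')$ with $I(P+W)$.

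Each matched pair $I(P'),I(P+W)$ satisfies $\pi(P)\le\pi(P')$ and $P+W\ge P'-W$. Therefore
$$\pi(P')-W\le\pi(P+W)\le\pi(P')+W.$$
If one of the two bars is empty, the other has length at most $2W$ and can stay unmatched. So $f(\theta)\le W$.

Now assume $f(\theta)>W$. Then no guard has a route, and neither does the network of $\Phi$.

**Step 2: the guards constrain the line.** Put
$$\kappa=1-\min_ia_i,\qquad z_{\sigma,i}=t_i(\sigma T)-t_1(\sigma T).$$
The two links of guard $(\sigma,i)$ do not form a route. So there is a number $w\in[0,W]$, given by the position of the guard, such that for all $j$
$$t_i(w+R)>t_j(w)\ \ \text{if }\sigma=0,\qquad t_i(T+w-R)<t_j(T+w)\ \ \text{if }\sigma=1.$$
Using all the guards, we get
$$|t_i(\sigma T)-t_j(\sigma T)|\le R+\kappa W\le2W\qquad\text{for all }i,j,\sigma.$$
Comparing $\sigma=0$ with $\sigma=1$ gives $|a_i-a_j|\,T\le4W$. Hence
$$\kappa\le\frac1{100W},\qquad|z_{\sigma,i}|\le R+1.\tag{4}$$

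Whenever (4) holds, we have
$$\big|t_i(\sigma T+\xi)-t_1(\sigma T)-(\xi+z_{\sigma,i})\big|\le0.01\qquad\text{for }|\xi|\le W.\tag{5}$$
Since $3R>2(R+1)+0.02$, a port with $\sigma$-component $\langle\xi\rangle^\sigma_i$ then has $\sigma$-coordinate exactly $t_i(\sigma T+\xi)$ under $\pi$.

**Step 3: decoding.** Let $\zeta_{\sigma,i}$ be the element of $[m^2]$ with $|z_{\sigma,i}-10\zeta_{\sigma,i}|<5$ if there is one, and $0$ otherwise. This assignment depends only on the line and on $m$ and $T$.

Consider a test that has no route. In coordinate $\sigma$, the map $\pi$ sends its links to closed intervals. The other coordinate imposes no constraint, because there every link runs from the level of the entry to the level of the exit. If the intervals covered the segment from the entry to the exit, choosing them greedily would give a route. So some point of this segment is uncovered.

That point lies in the image of a $U$-gap. By (4) and (5), the image of $[5R,15R]$ under the map for type $i$ contains the images of all $U$-gaps. So the point also lies in the image of a $V$-gap. By (5), some $u\in U$ and $v\in V$ satisfy
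$$|z_{\sigma,i}-10(u+v)|\le4.02.$$
Thus $\zeta_{\sigma,i}=u+v$, and the leaf is true.

By induction, every subformula whose network has no route is true. In particular, the decoded assignment satisfies $\Phi$.

### 5.3 A satisfying assignment gives a line with $f(\theta)>W$

Given a satisfying assignment, put $z_{\sigma,1}=0$ and $z_{\sigma,i}=10\zeta_{\sigma,i}\in[0,R-10]$ for $i\ge2$. Set
$$c_i=z_{0,i},\qquad a_i=a_1+\frac{z_{1,i}-z_{0,i}}T,$$
with $a_1$ chosen so that $\max_ia_i=1$. This line has the offsets $z_{\sigma,i}$ and satisfies (4).

Define the *position* of a port to be
$$\pi^*(P)=\Big(\max_i(p^0_i+z_{0,i}),\ \min_i(p_i^1+z_{1,i})\Big)\in\mathbb Z^2.$$
By (5), it differs from $\pi(P)-(t_1(0),t_1(T))$ by at most $0.01$ in each coordinate. Positions commute with translation. The plain port at $(\xi,\xi')$ has position $(\xi,\xi')$. All ports of one of our networks of size $g'$ have positions in its *square* $[0,g']^2$.

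A *barrier* for a network of size $g'$ is a downward-closed set $\Omega\subseteq(-\infty,g']^2$ such that:

- $\Omega$ contains $(0,0)$ but not $(g',g')$; and
- for each link $P\to P'$, if $\pi^*(P)\in\Omega$, then $\pi^*(P')\in\Omega$.

We claim that every guard and every true subformula has a barrier.

*Guards.* In coordinate $\sigma$, the position of $p'$ exceeds that of $p$ by at least $10$. Take the points of $(-\infty,20R]^2$ whose $\sigma$-coordinate is at most that of $p$.

*True tests.* Here $z_{\sigma,i}=10(u+v)$ for some $u\in U$ and $v\in V$. The gaps of $u$ and $v$ are both centred at position $10R+10u$, so no link crosses this value. Take the points of $(-\infty,20R]^2$ whose $\sigma$-coordinate is at most $10R+10u$.

*OR.* A barrier for $\Gamma_1$ misses the square of $\Gamma_2$. A translated barrier for $\Gamma_2$ contains the square of $\Gamma_1$. Either is a barrier for the combined network.

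*AND.* Each of the two translated barriers misses the square of the other part. Their union contains all three entries and none of the three exits, so it is a barrier.

This proves the claim, so the whole network has a barrier $\Omega$.

Suppose that $f(\theta)\le W$. Every bar of $M^\theta$ has length at least $a_1T-g-1>2W$, so it must be matched. If $I(P')$ is matched to $I(P+W)$, then by (4)
$$\pi(P)+W-0.01\le\pi(P+W)\le\pi(P')+W.$$
Thus $\pi^*(P)\le\pi^*(P')+0.03$, and by integrality $\pi^*(P)\le\pi^*(P')$.

Since $\Omega$ is downward closed, the summands of $M$ whose port has position in $\Omega$ are matched injectively to summands of $N$ with the same property. The entry lies in $\Omega$ and the exit does not. Hence
$$1+\#\{P\to P':\pi^*(P')\in\Omega\}\ \le\ \#\{P\to P':\pi^*(P)\in\Omega\}.$$
This contradicts the definition of a barrier. So $f(\theta)>W$, and Theorem 2 is proved. ∎

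## 6. Proof of Corollary 3

**(a)** By Theorem 2, the assumed algorithm decides selection formulas in $k$ variables in time $O((ms)^{k-\varepsilon})$.

Given a Boolean formula, push the negations to the leaves and split the variables into $k$ blocks. Let $\alpha_j$ encode an assignment of block $j$, so that $m=2^{\lceil v/k\rceil}$. Each literal is then a condition $\alpha_j\in S$.

The $k$-Orthogonal Vectors problem asks for one 0/1 vector from each of $k$ sets such that, in every coordinate, some chosen vector is $0$. This is a selection formula with $kr$ leaves.

For cliques in a 3-uniform hypergraph, let each variable encode $\ell$ vertices, so that $m=v^\ell$. For each triple of the $k\ell$ positions, take an OR, over all ordered hyperedges, of an AND of three leaves. The conjunction over all triples has $O(v^3)$ leaves. The running time is $O(v^{(\ell+3)(k-\varepsilon)})$, which is $O(v^{k\ell-1})$ for large $\ell$.

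**(b)** For NP-hardness, encode SAT with $m=2$ and $4d-4\ge v$. For W[1]-hardness, encode Clique as in (a), with one vertex per variable and with edges in place of hyperedges. Both reductions take polynomial time, and in the second $d$ is linear in the clique size.

**(c)** Consider the formulas $\bigwedge_j(\alpha_j\in S_j)$, all with the same tree. Let $C$ be the set of grades in the construction when every $S_j=[m]$. Then $|C|=O(m)$.

Shrinking the sets $S_j$ only removes gaps. It creates no new ports and changes neither $W$ nor $T$. Taking singletons therefore gives, for each of the $m^{4d-4}$ assignments, a pair of modules with grades in $C$ and with $d_{\rm match}>W$. By Section 5.2, every line with $f>W$ for this pair decodes to that assignment. So different assignments require different lines. ∎

## 7. What remains open

For $d=2$ there is a gap between the exponent $4$ of Corollary 3 and the exponent $2+\omega$ of Theorem 1. It closes if $\omega=2$. Our algorithm is randomized and stores a table of size $O(n^{2d})$, whereas the algorithm of [5] needs only quadratic space. I do not know whether the same time bounds can be reached deterministically or in quadratic space.
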